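# Hölder regularity of optimal order for the marginals of SRB measures of forced Sinai billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernov and Korepanov proved that the spatial and angular marginals of the SRB measure of a Sinai billiard under a small force have continuous densities. We prove that, for a force of size $\delta$, these densities are Hölder with exponent $1-O(\delta)$ and obey linear response in every Hölder norm. The order of the exponent is optimal. For the thermostatted Lorentz gas in a small field $E\neq0$, the best Hölder exponent of the particle density on any disc in the interior of the table lies between $1-C|E|$ and $1-c|E|$. In particular, the density is Lipschitz on no open set.

## 1. Introduction

### 1.1 Setting

Let $D$ be the torus $\mathbb T^2$ minus finitely many convex scatterers with disjoint closures, $C^3$ boundaries and curvature $K>0$. Assume finite horizon. We consider the forces of [C1, C2, CK] and parametrize trajectories by arclength. On $\Omega=D\times S^1$ the motion is
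$$\dot q=v:=(\cos\theta,\sin\theta),\qquad \dot\theta=h(q,\theta),$$
with specular reflections. As in [CK], we assume
$$\|h\|_{C^1}\le\delta,\qquad \|h\|_{C^2}\le C_*,$$
where $C_*$ is arbitrary and $\delta>0$ is small in terms of $D$ and $C_*$. The Gaussian thermostat with unit speed and field $E=(\varepsilon,0)$ is the case $h=-\varepsilon\sin\theta$.

The collision space is $M=\partial D\times[-\pi/2,\pi/2]$, with coordinates $x=(r,\varphi)$. We count tangencies as collisions, so the collision map $F$ is a bijection of $M$. Points of $\partial M=\{\varphi=\pm\pi/2\}$ are called *grazing*. Let $\tau(x)$ be the length of the flight $t\mapsto\Phi^tx$ starting at $x$, and put
$$\widehat G(x)=\int_0^{\tau(x)}G(\Phi^tx)\,dt .$$

Let $d\nu_0=\cos\varphi\,dr\,d\varphi$, and let $\nu$ be the SRB measure of $F$, scaled to have the mass of $\nu_0$. Its *suspension* is the measure $G\mapsto\nu(\widehat G)$, and $\mu$ denotes the normalized suspension. If $p$ is the physical speed, the SRB measure in physical time is proportional to $p^{-1}\mu$.

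For a $C^1$ weight $\psi$, a *marginal* means one of the following:

- the projection of $\psi\mu$ to $q\in D$ (spatial);
- the projection of $\psi\mu$ to $\theta\in S^1$ (angular);
- the projection of $\psi\nu$ to $r$ or to $\varphi$ (collision).

We write $\rho$ for its density, and $\rho^0$ for the density with the same weight and $h=0$. Up to normalization, the particle density is the spatial marginal with $\psi=1/p$, and the current is the one with $\psi=v$. The mean velocity field is their quotient.

Let $\|\cdot\|_\alpha$ be the $\alpha$-Hölder norm. On $D$ we take it with respect to the path metric $d_*$ with length element $\Delta(q)^{-1/2}|dq|$, where $\Delta(q)=\operatorname{dist}(q,\partial D)$. This metric is equivalent to the Euclidean one on compact subsets of the interior, and $d_*(q,q')\le C|q-q'|^{1/2}$ everywhere. So a finite norm gives ordinary $C^\alpha$ regularity in the interior and $C^{\alpha/2}$ regularity up to the boundary.

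### 1.2 Previous results

Chernov [C1, C2] constructed $\nu$ and $\mu$, extending the work [CELS] on the thermostat. These measures are in general singular.

For the thermostat, Bonetto, Chernov, Korepanov and Lebowitz [BCKL] found that the marginals have continuous densities, and they derived pointwise Green–Kubo formulas. Their arguments are described as sketches in [CK].

Chernov and Korepanov [CK] proved continuity of the collision densities, the particle density and the velocity field for general forces. They proved continuity of the angular density for the thermostat only.

Linear response for a fixed observable is proved in [CELS, CZZ, CK], and for billiards with small holes in [Ca].

To my knowledge, continuity is the best regularity known for these densities. I know of no earlier modulus of continuity, obstruction to smoothness, or linear response theorem in a Hölder norm.

### 1.3 New results

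**Theorem A.** There are $\delta_0,C>0$, depending only on $D$ and $C_*$, such that for $\delta\le\delta_0$ every marginal has a density satisfying
$$\|\rho-\rho^0\|_\alpha\le \frac{C}{1-\alpha}\,\|h\|_{C^2}\|\psi\|_{C^1}\qquad\text{for all }0<\alpha\le1-C\delta .$$
Moreover, $\|\rho-\rho^0\|_\infty\le C\delta\log(1/\delta)\|\psi\|_{C^1}$.

The last bound, with $\psi=1$, shows that the particle density is bounded below. Hence the velocity field has the same Hölder regularity.

Next consider a family $h_\varepsilon$ such that
$$\|h_\varepsilon\|_{C^2}\le C\varepsilon,\qquad \varepsilon^{-1}\partial_\theta h_\varepsilon\to\mathfrak h\ \text{ uniformly as }\varepsilon\downarrow0. \tag{1}$$
Let $F_0$, $\Phi_0$, $\mu_0$ refer to $h=0$. Along unperturbed flights put $s(x,t)=\int_0^t\mathfrak h(\Phi_0^{t'}x)\,dt'$ and $s(x)=s(x,\tau(x))$.

**Theorem B.** Assume (1). For every marginal and every $\alpha\in(0,1)$, the quotient $(\rho^\varepsilon-\rho^0)/\varepsilon$ converges in $\|\cdot\|_\alpha$ to a function $\rho'$. For $C^1$ test functions $G$, the limit is given by
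$$\int\rho'G=-\sum_{n\ge1}\nu_0\big(s\cdot(\psi G)\circ F_0^n\big)$$
for collision marginals, and by $\int\rho'G=\mathcal G\big(\psi G-\mu_0(\psi G)\big)/\operatorname{vol}\Omega$ for the others. Here, along unperturbed flights,
$$\mathcal G(G)=-\int_M\int_0^{\tau(x)}s(x,t)\,G(\Phi_0^tx)\,dt\,d\nu_0-\sum_{n\ge1}\nu_0\big(s\cdot\widehat G\circ F_0^n\big).$$

**Theorem C.** Assume (1) and
$$\sum_{n\in\mathbb Z}\nu_0(s\cdot s\circ F_0^n)>0. \tag{2}$$
There are $c_0,\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$ and $\beta>1-c_0\varepsilon$. Neither the particle density nor the current is $\beta$-Hölder on any nonempty open subset of $D$.

For the thermostat, $-s$ is the horizontal displacement in one flight. Condition (2) is then the known nondegeneracy of the diffusion matrix [BSC]. Theorems A and C therefore give the statement in the abstract. We claim optimality only for the order of $1-\alpha$, and only for these spatial marginals.

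### 1.4 Results used and method

Besides the existence of $\nu$ and the fact that $\nu(\partial M)=0$ [C1], we use two statistical results.

**(M) Uniform mixing.** There are $C$ and $\lambda<1$, independent of the force, such that for Lipschitz functions $A,A'$ on $M$,
$$\Big|\nu_0(A'\cdot A\circ F^n)-\frac{\nu_0(A')\,\nu(A)}{\nu(M)}\Big|\le C\lambda^n\|A\|_{\rm Lip}\|A'\|_{\rm Lip}.$$
This is the equidistribution property [C2, Proposition 2.2], applied as in [CK, §5]. It also follows from the uniform spectral gap of [DZ].

**(CLT) Central limit theorem on curves**, used only for Theorem C. Let $s$ be Hölder on the continuity domains of $F_0$, have $\nu_0$-mean zero, and satisfy (2). Consider $C^2$ curves $W\subset M$ of a fixed length, with uniformly bounded curvature and slopes in a fixed compact subset of $(0,\infty)$. Under normalized arclength on $W$, the sums $N^{-1/2}\sum_{i<N}s\circ F_0^i$ converge in law to a nondegenerate centred Gaussian, uniformly in $W$. This is the central limit theorem for $\nu_0$ combined with the coupling lemma [CM, Chapter 7].

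The main estimate is that the marginals of $F^n_*\nu_0$ are Lipschitz with constant $Ce^{C\delta n}$. Interpolation with (M) gives Theorems A and B. For Theorem C we isolate the part of the gradient carried by grazing trajectories and show that the other parts cannot cancel it.

Several ideas come from earlier work. The linearized equations are those of [C1]. Lemma 3 is a form of Chernov's growth lemma, proved by the variation method of Lasota and Yorke [LY]. The telescoping series in §5 is the Kawasaki formula [CELS]. Integration by parts with boundary terms at billiard singularities appears in [CD, Chapter 5]. Slices of SRB measures along singularity curves appear in [W].

## 2. Fronts

Unless stated otherwise, $c,C>0$ depend only on $D$, $C_*$ and, when present, the family (1). The symbol $\asymp$ means comparable up to such constants. We decrease $\delta_0$ finitely many times.

Extend $h$ and $\psi$ to $\mathbb T^2\times S^1$, increasing their norms by a bounded factor. Then $\Phi^tx=(Q(x,t),\theta(x,t))$ is defined for all $t$ by ignoring the scatterers. In the planar cover, flights join distinct scatterers. So $\tau_*\le\tau\le L$, where $\tau_*$ is the least distance between scatterers and $L$ comes from the finite horizon.

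The time-reversed system has $\tilde h(q,\theta)=-h(q,\theta+\pi)$ and satisfies the same assumptions. Its collision map is $\tilde F=\iota F^{-1}\iota$, where $\iota(r,\varphi)=(r,-\varphi)$.

### 2.1 Linearized dynamics

Write a tangent vector as $(dq,d\theta)=(\xi v+yv^\perp,\ \xi h+z)$. Differentiating the equations of motion gives
$$\dot\xi=hy,\qquad \dot y=z,\qquad \dot z=(v^\perp\!\cdot\nabla_qh-h^2)\,y+h_\theta z. \tag{3}$$
Orient $r$ so that the angle $\vartheta(r)$ of the normal satisfies $\vartheta'=K$. The outgoing and incoming directions are $\theta^+=\vartheta+\varphi$ and $\theta^-=\vartheta+\pi-\varphi$. Hence, on $M$,
$$\xi=\sin\varphi\,dr,\qquad y^\pm=\pm\cos\varphi\,dr,\qquad z^\pm=(K-h^\pm\sin\varphi)\,dr\pm d\varphi. \tag{4}$$

Put $S(x,t)=\int_0^th_\theta(\Phi^{t'}x)\,dt'$, $S(x)=S(x,\tau(x))$ and $b=L\delta$, so that $|S(x)|\le b$. The Wronskian $y\wedge z$ equals $\cos\varphi\,dr\wedge d\varphi$ on $M$, and it is multiplied by $e^{S(x,t)}$ along a flight. Therefore
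$$F_*(e^S\nu_0)=\nu_0,\qquad dq\,d\theta=e^{S(x,t)}\,d\nu_0\,dt .$$
It follows that
$$\nu_n:=F^n_*\nu_0=f_n\nu_0,\qquad f_n=\exp\Big(-\sum_{j=1}^nS\circ F^{-j}\Big)\in[e^{-bn},e^{bn}]. \tag{5}$$

Consider the cone $0\le B:=y/z\le B_*:=2/\min K$. By (4) it contains $\partial_r$ and $\partial_\varphi$. After time $t\le L$, the vector $(y,z)=(B,1)$ becomes $(Y,Z)$ with
$$Y=(1+O(\delta))(B+t),\qquad Z=1+O(\delta). \tag{6}$$
Both are functions of $(x,t,B)$ with bounded $C^1$ norm.

Suppose the next collision $x_1=(r_1,\varphi_1)$ is not grazing. There put $R=2K-(h^++h^-)\sin\varphi_1$. By (4), $z$ changes sign, and the outgoing vector satisfies
$$g:=\frac{|z_{\rm old}|}{|z_{\rm new}|}=\frac{\cos\varphi_1}{Z\cos\varphi_1+RY},\qquad B_{\rm new}=gY,\qquad \frac{d\varphi_1}{dr_1}=K-h^-\sin\varphi_1+\frac{Z\cos\varphi_1}{Y}. \tag{7}$$
Here $Y\asymp1$. So the cone is invariant, $g\asymp\cos\varphi_1$, and $g\le\Lambda^{-1}$ with $\Lambda=1+\tau_*\min K$. The image has slope in $[c,C]$, and $|dx_1|\asymp|z_{\rm new}|$. We also have
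$$\partial B_{\rm new}/\partial B=g^2e^{S}\le\Lambda^{-1},\qquad |d\tau|\le C(|dx|+|dx_1|). \tag{8}$$
The first formula follows from $1/B_{\rm new}=Z/Y+R/\cos\varphi_1$ and the Wronskian identity. The second follows by differentiating the relation that $Q(x,\tau)$ is the boundary point $r_1$.

A *front* is an arc of a horizontal or vertical line in $M$, or an image of such an arc along non-grazing collisions. The lines $\varphi=\pm\pi/2$ are allowed. By the slope bounds, fronts have bounded length.

Write $x_n=(r_n,\varphi_n)=F^nx$. An *$n$-interval* is an interval of a horizontal line on which $x_1,\dots,x_n$ are not grazing. Let $z_n(x)$ and $B_n(x)$ be the values of $|z|$ and $y/z$ for the vector $\partial_rx_n$, and put $g_n=z_{n-1}/z_n$. Then
$$z_0\asymp1,\quad z_n\ge\Lambda z_{n-1},\quad z_n\cos\varphi_n\asymp z_{n-1},\quad |\partial_rx_n|\asymp z_n,\quad B_n\asymp\cos\varphi_n. \tag{9}$$

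**Lemma 1.** On $n$-intervals, the $r$-derivatives of $B_n$, $g_n$ and $z_n^{-1}\partial_rx_n$ are $O(z_n)$. In particular, the image curves have bounded curvature, and
$$|\partial_r\log z_n|\le C+C\sum_{j=1}^n\frac{z_j}{\cos\varphi_j}. \tag{10}$$
Moreover, $z_n(x)\asymp z_j(x)\,z_{n-j}(x_j)$ for $0\le j\le n$.

*Proof.* The case $n=0$ follows from (4). For $n\ge1$, (4) and (7) express the three quantities as functions of $(x_{n-1},\tau,x_n,B_{n-1})$ with bounded $C^1$ norm. By (8),
$$|\partial_rB_n|\le Cz_n+\Lambda^{-1}|\partial_rB_{n-1}|.$$
Induction gives the derivative bounds, and (10) follows since $g_j\asymp\cos\varphi_j$.

Now take two cone vectors at $x_j$. Their values of $B$ approach each other exponentially by (8), and $\log g$ is uniformly Lipschitz in $B$. So their total expansions are comparable. ∎

### 2.2 Cuts and growth

A *cut* of a front is a point $x$ of it for which $Fx$ is grazing. At the tangency $y\ne0$. So the signed distance from the trajectory to the scatterer has nonzero derivative along the front. The same holds at later tangencies of the continued trajectory, so cuts are isolated.

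On one side of a cut, the *hit side*, trajectories hit that scatterer, and $g\to0$ at the cut. On the *miss side* they pass it, and the limit of $\tau$ is larger by at least $\tau_*$.

**Lemma 2.** A front $W$ has at most $C$ cuts. Each resulting piece has an image of length at most $C|W|^{1/2}$. If $W$ is short enough, all pieces but one are the hit side of a cut.

*Proof.* On each piece, $\varphi_1$ is monotone and $|d\sin\varphi_1|\le C|dx|$. This gives the length bound.

Let $W$ be short. No piece is the hit side of both its endpoints, since $\varphi_1$ would then vary by $\pi$. Hence all cuts with the hit side on the left precede all cuts with the hit side on the right. By (8), $\tau$ varies by less than $\tau_*/2$ on each piece. It jumps up by at least $\tau_*$ at cuts of the first kind, and down by at least $\tau_*$ at cuts of the second kind. So the number of cuts is bounded, and counting hit sides gives the last claim.

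A general front is a union of boundedly many short ones. ∎

Let $\mathcal P_n(I)$ be the finite set of maximal $n$-intervals in $I$. Write $\mathcal P_n(\varphi)$ when $I$ is the whole line at height $\varphi$.

**Lemma 3.** There is $\lambda_1<1$ such that for every $j$-interval $I$ and every $n\ge j$,
$$\sum_{J\in\mathcal P_n(I)}\sup_J\frac{z_j}{z_n}\le C\big(\lambda_1^{n-j}+|x_j(I)|\big). \tag{11}$$
Consequently, for every $\varphi\in[-\pi/2,\pi/2]$,
$$\sum_{k\ge1}\ \sum_{J\in\mathcal P_k(\varphi)}\sup_J\,(z_k\cos\varphi_k)^{-2}\le C. \tag{12}$$

*Proof.* For $w\ge0$, let $\|w\|_J$ be the total variation of $w\mathbf 1_J$ on $\mathbb R$. This quantity is monotone in $J$ and is at least $2\sup_Jw$. For $g\geq0$ it satisfies
$$\|wg\|_J\le(\sup\nolimits_Jg+\operatorname{Var}_Jg)\,\|w\|_J .$$
Put $w_k=z_j/z_k$ and $N_k=\sum_{J\in\mathcal P_k(I)}\|w_k\|_J$. Then $N_j=2$ and $\int_Iw_k\,|dx_k|\asymp|x_j(I)|$.

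Fix a small $\ell_0$. If $|x_k(J)|>\ell_0$, divide $J$ into parts whose images have lengths between $\ell_0/4$ and $\ell_0/2$. In each part choose a point where $w_k$ is at most its average with respect to $|dx_k|$. Splitting $J$ at the chosen points produces intervals with images of length at most $\ell_0$. Doing this for all $J$ increases $N_k$ by at most $C\ell_0^{-1}|x_j(I)|$.

On each short interval, Lemmas 1 and 2 give
$$\sum_{\text{pieces}}\big(\sup g_{k+1}+\operatorname{Var}g_{k+1}\big)\le\Lambda^{-1}+C\ell_0^{1/2}=:\lambda_1<1,$$
because $\sup g_{k+1}\le\operatorname{Var}g_{k+1}$ on a hit side. Undoing the artificial splitting does not increase the sum of the variations. Hence $N_{k+1}\le\lambda_1N_k+C|x_j(I)|$, which proves (11).

By (9), Lemma 2 and (11), the $k$-th term of (12) is $O(\Lambda^{-k})$. ∎

**Lemma 4.** Up to finitely many points, each $k$-interval splits into at most $C$ subintervals $J$ with the following properties. The directions of the flights from $x_k(J)$ differ by less than $1/10$. Lift these flights continuously to the plane, and take a line making an angle of at least $\pi/4$ with them. Then the flights meeting the line correspond to at most five intervals of $r$, and on each the intersection point moves strictly monotonically.

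In particular, on a $k$-interval the map $(r,t)\mapsto Q(x_k,t)$, $0<t<\tau(x_k)$, has bounded multiplicity. Its Jacobian is $z_kY\asymp z_k(t+\cos\varphi_k)$.

*Proof.* Split into $(k+1)$-intervals, and further so that $x_k(J)$ and $x_{k+1}(J)$ are short. A flight crosses the line, necessarily once, exactly when its endpoints lie on opposite sides. Each endpoint moves monotonically on a strictly convex arc, so it meets the line at most twice. The intersection point has nonzero velocity because $Y>0$. Finally, only boundedly many lifts of a point of $D$ are within reach of these flights. ∎

The surface in $\Omega$ swept out by the flights from such an $x_k(J)$ is called a *sheet*.

## 3. Integration by parts

A *cut of generation $j$* is a point $x$ such that $x_j$ is grazing and $x_1,\dots,x_{j-1}$ are not. By Lemma 2 applied to $\partial M$, only countably many orbits graze twice. In integrals with respect to $d\varphi$ we discard the countably many horizontal lines that meet such orbits.

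Define a measure on $\partial M$ by
$$d\sigma_j=f_j\,(K-h\sin\varphi)\,dr .$$
At a cut of generation $j$, let $y_j\asymp z_{j-1}$ be the value of $|y|$ for the image of $\partial_r$ at the tangency. We claim that for bounded or nonnegative Borel $H$,
$$\int d\varphi\sum_{\text{cuts of generation }j}H(x_j)\,\frac{\cos\varphi}{y_j}=\sigma_j(H). \tag{13}$$

To see this, parametrize the cuts as $(r,\varphi)=F^{-j}(u,\pm\pi/2)$. By Lemma 2 for $\tilde F$, this is valid and smooth except at finitely many $u$. The Wronskian of $\partial_r$ and $\partial_u$ is initially $\cos\varphi\,d\varphi/du$. At the tangency, $\partial_u$ has $y=0$ and $z=K\mp h$. Hence
$$y_j\,(K\mp h)=f_j^{-1}\cos\varphi\,|d\varphi/du|,$$
and (13) follows by changing variables.

Let $d\hat\varphi$ be Lebesgue measure plus unit atoms at $\pm\pi/2$. Put
$$m_k=F^k_*\big(z_k^{-1}\,dr\,d\hat\varphi\big),\qquad m^+=\sum_{k\ge0}m_k,\qquad m=m^+|_{M\setminus\partial M}.$$
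Thus $m$ omits only the part of $m_0$ on $\partial M$. By (5) and (9), $m^+(M)\le C$, $\nu_n\le Ce^{bn}m$ and $\sigma_n\le Ce^{bn}m^+$.

Given $n$, call $\omega$ *admissible* if $\omega=1$, or if $n\ge1$ and $\omega$ is $C^1$ on $F^{-1}(M\setminus\partial M)$ with $|\omega|\le1$ and $|\partial_r\omega|\le z_1$. Put
$$w=\omega\cos\varphi/z_n .$$

**Lemma 5.** For Borel $H\ge0$,
$$\int d\varphi\sum_{J\in\mathcal P_n(\varphi)}\Big(\int_JH(x_n)\,|\partial_rw|\,dr+\sum_{\partial J}H(x_n)\,|w|\Big)\le Ce^{bn}m(H).$$
At endpoints, $x_n$ and $w$ are understood as one-sided limits. Hit sides contribute zero, since $w\to0$ there.

*Proof.* By Lemma 1,
$$|\partial_rw|\le C\sum_{j=0}^n\frac{\cos\varphi}{\cos\varphi_j}\cdot\frac1{z_{n-j}(x_j)} .$$
Change variables from $x$ to $x_j$ and use (5). The $j$-th term then contributes at most $Ce^{bj}m_{n-j}(H\mathbf 1_{M\setminus\partial M})$.

On the miss side of a cut of generation $j\le n$, the $j$-th collision tends to $Fx_j$, and the $n$-th tends to $F^{n-j+1}x_j$. The limiting expansion at the $j$-th collision is comparable to $z_1(x_j)$, by (9). So, as in Lemma 1, the limit of $|w|$ is at most
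$$\frac{C\cos\varphi}{y_j\,z_{n-j+1}(x_j)} .$$
By (13), these endpoints contribute at most $Ce^{bj}m_{n-j+1}(H)$. Summing over $j$ proves the lemma. ∎

We apply this to bounded functions $a$ that are $C^1$ on $(n+1)$-intervals and satisfy $|a|\le H(x_n)$, also in the limit on miss sides of generations at most $n$. Let $[a]$ be the right limit minus the left limit. Integration by parts gives
$$\iint w\,\partial_ra\,dr\,d\varphi=-\int d\varphi\sum_{\text{cuts of generation }n+1}w\,[a]+O\big(e^{bn}m(H)\big). \tag{14}$$

## 4. Lipschitz bounds at finite time

For use in §6 we allow one more collision projection, $P=\varphi-\varphi_*(r)$. Here $\varphi_*$ is a decreasing function on an arc, with $C^2$ norm at most $C$, and $\psi$ is supported over the interior of that arc.

**Proposition 6.** Let $n\geq 0$ and let $\omega$ be admissible. The following measures have densities that are bounded by $Ce^{bn}$ and Lipschitz with constant $Ce^{bn}$, where $D$ carries the metric $d_*$.

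(a) The collision projections of $\psi\,F^n_*(\omega\nu_0)$, where $\|\psi\|_{C^1}\le1$.

(b) The angular and spatial projections of
$$G\mapsto\int_M\omega(x)\int_0^{\tau(x_n)}\Psi(x_n,t)\,G(\Phi^tx_n)\,dt\,d\nu_0(x),\qquad\text{where }\|\Psi\|_{C^1(M\times[0,L])}\le1 .$$

*Proof.* The bounds on the densities follow from (5). It remains to bound their distributional derivatives.

**Collision projections.** Let $P$ be the projection. We must show
$$\Big|\int\omega\,\psi(x_n)\,G'(P(x_n))\,d\nu_0\Big|\le Ce^{bn}\|G\|_{L^1}.$$
For $n=0$, integrate by parts along $\partial_r+\partial_\varphi$, using $(\partial_r+\partial_\varphi)P\ge1$ and $\cos\varphi=0$ on $\partial M$.

For $n\ge1$, put $V=z_n^{-1}\partial_r[P(x_n)]$. The slope bounds and Lemma 1 give $|V|\asymp1$ and $|\partial_rV|\le Cz_n$. Apply (14) to $a=\psi(x_n)G(P(x_n))/V$, which has no jumps of generation $n+1$. This bounds the integral by $Ce^{bn}m(|G\circ P|)$.

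On a $k$-interval $J$ with $k\ge1$, a change of variables gives
$$\int_J|G(P(x_k))|\,z_k^{-1}\,dr\le C\sup_Jz_k^{-2}\,\|G\|_{L^1}.$$
Now (12), together with a direct bound for $k=0$, gives $m(|G\circ P|)\le C\|G\|_{L^1}$.

**Notation for (b).** Along the flight from $x_n$, at fixed $t$,
$$\partial_rQ=(-1)^nz_n(\Xi v+Yv^\perp),\qquad \partial_r\theta=(-1)^nz_n(Z+h\Xi).$$
By (3), (4) and Lemma 1, the functions $\Xi,Y,Z$ and their $t$-derivatives are bounded, and their $r$-derivatives are $O(z_n)$.

**Angular projection.** Put $V=Z+h\Xi=1+O(\delta)$ and
$$a=\int_0^{\tau(x_n)}\frac{\Psi\,G(\theta)}{V}\,dt,\qquad H(x)=\int_0^L|G(\theta(x,t))|\,dt .$$
Then
$$\frac{\partial_ra}{z_n}=(-1)^n\int_0^{\tau(x_n)}\Psi\,G'(\theta)\,dt+O(H(x_n))+O\Big(\frac{|G(\theta^-(x_{n+1}))|}{\cos\varphi_{n+1}}\Big).$$
The last term comes from $\partial_r\tau$. By (5), its $\nu_0$-integral is at most
$$Ce^{bn}\iint|G(\vartheta(r)+\pi-\varphi)|\,dr\,d\varphi\le Ce^{bn}\|G\|_{L^1}.$$
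The jumps of generation $n+1$ satisfy $|[a]|\le CH(x_{n+1})$. By (13) and (14), all remaining terms are therefore $O(e^{bn}m^+(H))$.

For fixed $t$, the map $r\mapsto\theta(x_k,t)$ is monotone on each $k$-interval, with speed comparable to $z_k$ and bounded total variation. As before, (12) gives $m^+(H)\le C\|G\|_{L^1}$.

**Spatial projection.** Let $\varrho$ be its density, $e$ a unit vector, and $G\in C^1_c(\operatorname{int}D)$. We have
$$(\partial_eG)(Q)=\Big(e\cdot v-\frac{(e\cdot v^\perp)\,\Xi}{Y}\Big)\partial_t[G(Q)]+(-1)^n\frac{e\cdot v^\perp}{z_nY}\,\partial_r[G(Q)] .$$
Integrate the first term by parts in $t$. For the second, apply (14) to
$$a=\int_0^{\tau(x_n)}\Psi\,\frac{e\cdot v^\perp}{Y}\,G(Q)\,dt .$$
This expression is a function of $(x_n,B_n)$. Let $H(x)$ be the supremum of its absolute value at $(x,B)$ over $c\cos\varphi\le B\le B_*$, a range that contains $B_n$ by (9). For $i=1,2$ put
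$$H_i(x)=\int_0^{\tau(x)}\frac{|G(Q(x,t))|}{(t+\cos\varphi)^i}\,dt .$$
Derivatives falling on the coefficients contribute $O(\nu_n(H_2))$. Thus
$$\int\varrho\,\partial_eG=T_n(G)+O\big(\nu_n(H_2)\big)+O\big(e^{bn}m(H)\big), \tag{15}$$
where $T_n$ collects the jumps of generation $n+1$.

At such a cut, $a_{\rm miss}-a_{\rm hit}$ is the integral over the flight after the tangency. The miss side is on the right exactly when $(-1)^n\sin\varphi_{n+1}<0$. So (13) gives
$$T_n(G)=\int_{\partial M}\sin\varphi\ \omega(F^{-n-1}x)\int_0^{\tau(x)}\Psi(F^{-1}x,\tau'+t)\,\frac{Y(\tau')}{Y(\tau'+t)}\,(e\cdot v^\perp)\,G(Q(x,t))\,dt\,d\sigma_{n+1}(x). \tag{16}$$
Here $\tau'=\tau(F^{-1}x)\ge\tau_*$, and $Y$ belongs to the incoming front. The ratio of the two values of $Y$ is comparable to $1$ and has bounded $t$-derivative.

Since $H\le CH_1$ and $\cos\varphi\,H_2\le H_1$, both errors in (15) are $O(e^{bn}m(H_1))$. By Lemma 4 and (12),
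$$\sum_{k\ge1}m_k(H_1)\le C\int|G|\,dq .$$
For $k=0$, Taylor's formula gives $\Delta(Q(x,t))\le C(t+\cos\varphi)^2$. So Lemma 4 yields
$$\iint H_1\,dr\,d\varphi\le C\int|G|\int\frac{d\varphi}{(\sqrt\Delta+\cos\varphi)^2}\,dq\le C\int|G|\,\Delta^{-1/2}\,dq .$$
On grazing flights the Jacobian is comparable to $t\ge c\sqrt\Delta$, so $|T_n(G)|\le Ce^{bn}\int|G|\,\Delta^{-1/2}dq$.

Altogether $|\nabla\varrho|\le Ce^{bn}\Delta^{-1/2}$ almost everywhere. This is the Lipschitz bound for $d_*$. ∎

## 5. Proofs of Theorems A and B

Assume $\|\psi\|_{C^1}\le1$. We first work with unnormalized suspensions. Let $\varrho_n$ be the density of the marginal built from $\nu_n$, and $\varrho^0$ the unperturbed density. Put $u_0=\varrho_0-\varrho^0$ and $u_n=\varrho_n-\varrho_{n-1}$ for $n\ge1$.

**Lemma 7.** There is $c_1>0$, independent of the force, such that
$$\operatorname{Lip}(u_n)\le C\|h\|_{C^2}\,e^{bn},\qquad \|u_n\|_\infty\le C\|h\|_{C^2}\,e^{-c_1n}.$$

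*Proof.* For collision marginals $u_0=0$. For the others, $u_0$ is covered by Proposition 6 with $n=0$ and $\Psi=(1-e^{S(x,t)})\psi(\Phi^tx)$.

For $n\ge1$ we have
$$\nu_n-\nu_{n-1}=F^n_*\big((1-e^S)\nu_0\big).$$
By (8), $\omega=(1-e^S)/(C\|h\|_{C^2})$ is admissible. So Proposition 6 gives the Lipschitz bound.

Let $G$ be a test function with $\|G\|_{C^1}\le1$. Put $A=\psi G$ for collision marginals and $A=\widehat{\psi G}$ otherwise. By Lemma 2 and (8), both $A$ and $\omega$ have uniformly bounded variation on all horizontal and vertical lines.

Reflect them across $\partial M$ and mollify at scale $\eta$. This changes them by $O(\eta)$ in $L^1$ and gives Lipschitz norms $O(\eta^{-1})$. Since $\nu_0(\omega)=0$, (M) and (5) imply
$$|\nu_0(\omega\cdot A\circ F^n)|\le C(\lambda^n\eta^{-2}+e^{bn}\eta)\le Ce^{bn}\lambda^{n/3},$$
where we chose $\eta=\lambda^{n/3}$.

Now test $u_n$ against a nonnegative bump of radius $\zeta$ around any given point, with integral $1$ over the target space and $C^1$ norm $O(\zeta^{-3})$. Using the Lipschitz bound, we obtain
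$$\|u_n\|_\infty\le C\|h\|_{C^2}\,e^{bn}\big(\zeta^{1/2}+\lambda^{n/3}\zeta^{-3}\big).$$
Take $\zeta\asymp\lambda^{n/12}$ and $c_1=|\log\lambda|/48$, and require $b\le c_1$. ∎

**Proof of Theorem A.** Suppose $1-\alpha\ge2b/c_1$. Interpolating the two bounds of Lemma 7 gives
$$\|u_n\|_\alpha\le C\|h\|_{C^2}\,e^{-c_1(1-\alpha)n/2}. \tag{17}$$
Hence $\varrho:=\varrho^0+\sum_nu_n$ satisfies $\|\varrho-\varrho^0\|_\alpha\le C\|h\|_{C^2}/(1-\alpha)$.

By (M), $\nu_n\to\nu$ weakly. For continuous $G$, the function $\widehat G$ is bounded and continuous $\nu$-almost everywhere. So $\varrho$ is the density of the marginal built from $\nu$.

By (5), $\|\varrho_n-\varrho^0\|_\infty\le C(e^{b(n+1)}-1)$. Use this up to $n\approx c_1^{-1}\log(1/\delta)$, and Lemma 7 afterwards. For all $n$ we obtain
$$\|\varrho-\varrho_n\|_\infty\le Ce^{-c_1n},\qquad \|\varrho_n-\varrho^0\|_\infty\le C\delta\log(1/\delta). \tag{18}$$

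Taking $\psi=1$ shows that the mass of the suspension is $\operatorname{vol}\Omega+O\big(\min\{\|h\|_{C^2},\delta\log(1/\delta)\}\big)$. Dividing by this mass completes the proof. ∎

**Proof of Theorem B.** Fix $\alpha<1$. For each fixed $n$, the functions $u_n^\varepsilon/\varepsilon$ are uniformly bounded and Lipschitz. They are therefore precompact in $\|\cdot\|_\alpha$.

At every point whose unperturbed orbit never grazes, each finite piece of the perturbed orbit converges to the unperturbed one. At such points $(1-e^{S})/\varepsilon\to-s$, and these quotients are uniformly bounded. By dominated convergence, $u_n^\varepsilon/\varepsilon$ converges weakly to the corresponding term of the series in Theorem B. By precompactness it converges in $\|\cdot\|_\alpha$.

For small $\varepsilon$, (17) gives a summable bound independent of $\varepsilon$, so we may sum over $n$. Differentiating the normalization produces the centring by $\mu_0(\psi G)$. ∎

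## 6. Proof of Theorem C

In this section $\delta$ and $b$ are $O(\varepsilon)$.

### 6.1 The grazing measure concentrates on a Cantor set

For $u\in\partial M$, put $\bar\sigma_n(u,\eta)=\eta^{-1}\sigma_n([u-\eta,u+\eta])$.

**Lemma 8.** There are $c_0,d_0,A_0>0$ such that, for all small $\varepsilon>0$, every open arc of $\partial M$ contains a compact set $\mathcal K$ with the following properties.

(a) For small $\gamma$, $\mathcal K$ contains at least $c\gamma^{-d_0}$ points at mutual distances at least $\gamma$.

(b) For $u\in\mathcal K$, small $\eta$ and $n\ge A_0\log(1/\eta)$,
$$\bar\sigma_n(u,\eta)\ge c\,\eta^{-c_0\varepsilon}\big(1+\bar\sigma_n(u,2\sqrt\eta)\big).$$

Here $c$ and the thresholds for $\gamma$ and $\eta$ may depend on $\varepsilon$ and on the arc.

*Proof.* In this proof, $x_j$, $z_j$ and $j$-intervals refer to the reversed system, with $x_j(u)=\tilde F^j(\iota u)$. Since $\tilde S\circ\iota=-S\circ F^{-1}$,
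$$\log f_j(u)=\sum_{i<j}\tilde S(x_i(u)).$$
On a $j$-interval $J$ we have $|x_i(J)|\le C\Lambda^{i-j}$ for $i\le j$. By (1) and (8), this sum and each of its subsums oscillate on $J$ by at most $C_2\varepsilon$, with $C_2$ independent of $j$.

*Step 1: a branching construction.* Let $I$ be a $j$-interval and $W=x_j(I)$. Consider the part of $W$ corresponding to intervals of $\mathcal P_{j+N}(I)$ whose images have length at most $7\ell$. By (11), its length is at most $C\ell(\lambda_1^N+|W|)$. Fix a small $\ell$ with $C\ell\le1/10$. Then this length is at most $|W|/5$ as soon as $\lambda_1^N\le|W|$.

Call a closed interval *good of order $j\ge1$* if it is the middle third, measured by arclength of $x_j$, of a $j$-interval whose image has length $3\ell$. The preceding estimate with $j=0$ shows that every open arc contains a good interval of some order.

Let $I$ be good of order $j$, and put $W=x_j(I)$. The function $\tilde s=-s\circ F_0^{-1}\circ\iota$ is the integral of a Lipschitz function over a flight, so it is piecewise Hölder. It has mean zero because $\nu_0(1-e^S)=0$, and it has the same variance (2) as $s$.

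By (CLT) and Lemma 1, we can fix $N$, independent of $I$ and $\varepsilon$, such that $\lambda_1^N\le\ell$ and
$$\sum_{i<N}\tilde s\circ F_0^i\ge C_2+2$$
on at least $40\%$ of $W$.

The singularity set of $F_0^N$ consists of $\partial M$ and finitely many decreasing curves. A sufficiently small fixed neighbourhood of it covers at most $5\%$ of any such $W$. Outside that neighbourhood, $\varepsilon^{-1}\sum_{i<N}\tilde S\circ\tilde F^i$ converges uniformly to the sum above.

So, for small $\varepsilon$, some $J\in\mathcal P_{j+N}(I)$ has an image longer than $7\ell$ and contains a point where $\log(f_{j+N}/f_j)\ge(C_2+1)\varepsilon$. By the oscillation bound,
$$f_{j+N}\ge e^\varepsilon f_j\quad\text{on }J. \tag{19}$$
Choose two disjoint subintervals of $J$ with images of length $3\ell$. Their middle thirds are good of order $j+N$, and we call them the *children* of $I$. Iterating from one good interval in the given arc defines a Cantor set $\mathcal K$.

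*Step 2: geometry of $\mathcal K$.* Apply the length bound of Lemma 2 repeatedly. It shows that the outer thirds adjoining a child have $x_i$-images of length at least $\zeta=\zeta(\ell,N)>0$, for $j\le i\le j+N$. The slope bound then gives $\cos\varphi_i\ge c\zeta$ on the child. So on the child
$$z_{j+N}/z_j\le\Gamma,$$
where $\Gamma\ge2$ is independent of $\varepsilon$ and of the arc. From now on, multiplicative constants may depend on the initial good interval.

For $u\in\mathcal K$, let $I_0\supset I_1\supset\cdots$ be the intervals of the construction that contain $u$. Their orders are $j_k=j_0+kN$. By (10), $\log z_{j_k}$ has bounded oscillation on $I_k$, uniformly in $k$. Hence
$$|I_k|\asymp1/z_{j_k}(u).$$
It also follows that the two children of $I_k$ are at distance at least $c|I_k|$ from each other and from $\partial I_k$. The $2^k$ intervals of level $k$ are therefore $c\Gamma^{-k}$-separated. This proves (a), with $d_0=\log2/\log\Gamma$.

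*Step 3: mass on a decreasing curve.* Let $I$ be good of order $j$, and put $W'=F^{-j}I=\iota x_j(I)$. We claim that
$$\int_{W'}f_n\,dr\asymp1\qquad\text{uniformly in }n\ge0. \tag{20}$$
The curve $W'$ is the middle third of a decreasing graph $\varphi=\varphi_*(r)$ with bounded $C^2$ norm, and $\cos\varphi\ge c\ell$ on $W'$. Take a cutoff $\psi(r)$ supported over the interior of the larger graph, and let $P=\varphi-\varphi_*(r)$. For $P$ near $0$, a version of the density of $P_*(\psi\nu_n)$ is
$$\int\psi(r)\,(f_n\cos\varphi)\big(r,\varphi_*(r)+P\big)\,dr .$$
By Lemma 2 for $\tilde F$, the bounded function $f_n$ is continuous at all but finitely many points of the graph. So this version is continuous at $P=0$, and it agrees there with the Lipschitz version.

The proof of (18) applies to this projection. So the value at $P=0$ differs from its value for $n=0$ by $O(\delta\log(1/\delta))$, with a constant depending on $\ell$. Taking cutoffs above and below the indicator of $W'$ proves (20) for small $\varepsilon$.

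*Step 4: proof of (b).* Use $f_n=f_j\cdot f_{n-j}\circ F^{-j}$, the bounded oscillation of $\log f_j$ and $\log z_j$, and (20). For $n\ge j_k$ they give
$$\sigma_n(I_k)\asymp f_{j_k}(u)\,|I_k| .$$
Let $k$ be the least index with $|I_k|\le\eta$. Let $k'$ be the greatest index with $I_{k'}\supset[u-2\sqrt\eta,u+2\sqrt\eta]$. By Step 2, $|I_k|\asymp\eta$ and $|I_{k'}|\asymp\sqrt\eta$.

For small $\eta$ it follows that $k>k'$ and $\Gamma^{k-k'}\ge c\eta^{-1/2}$. Also $j_k\le A_0\log(1/\eta)$ with $A_0=2/\log\Lambda$. By (19),
$$\bar\sigma_n(u,\eta)\ge cf_{j_k}(u)\ge ce^{\varepsilon(k-k')}f_{j_{k'}}(u),\qquad 1+\bar\sigma_n(u,2\sqrt\eta)\le Cf_{j_{k'}}(u).$$
This proves (b), with $c_0=1/(2\log\Gamma)$. ∎

### 6.2 The concentration cannot be cancelled

Put $A=\max\{A_0,1/c_1\}$, and take $\varepsilon$ so small that
$$bA\le\tfrac1{10}\min\{d_0,\tfrac12\}. \tag{21}$$
Fix an open set $U\subset\operatorname{int}D$ and a point $q_0\in U$. No further restriction is placed on $\varepsilon$. Multiplicative constants may now depend on $\varepsilon$, $q_0$, $U$ and $\psi$.

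**Step 1: coordinates and test functions.** Some flight starting from $\partial M$ passes through $q_0$. Otherwise, the lifted scatterer first met by the backward trajectory from $(q_0,\theta)$ would be locally constant in $\theta$, hence constant. This is impossible, because a nearly straight trajectory aimed away from that scatterer does not hit it within time $L$.

So $q_0=Q(u_0,t_0)$ with $u_0\in\partial M$ and $0<t_0<\tau(u_0)$. The Jacobian of $Q$ is nonzero there. Hence $(u,t)$, ranging over a small open rectangle, are $C^2$ coordinates on a neighbourhood $\mathcal R\subset U$ of $q_0$. We call the flight segments parametrized by this rectangle the *main passages*. Let $\theta_0(q)$ be their direction, and put $e=v^\perp(\theta_0(q_0))$.

We prove the following claim: *if $\psi(q_0,\theta_0(q_0))>0$ and the spatial density $\varrho$ with weight $\psi$ is $\beta$-Hölder on $U$, where $0<\beta\le1$, then $\beta\le1-c_0\varepsilon$.* Theorem C follows by taking $\psi=1/p$ and $\psi=v\cdot v(\theta_0(q_0))$.

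Take $\mathcal R$ small enough that $\psi\ge c$ and $e\cdot v^\perp\ge1/2$ on the main passages. Step 3 imposes one more smallness condition on $\mathcal R$, depending only on $\Delta(q_0)$. Choose a disc $U'\Subset\mathcal R$ centred at $q_0$, and an open coordinate rectangle $\mathsf I\times\mathsf T\Subset U'$. Let $\mathcal K\subset\mathsf I$ be given by Lemma 8.

Fix nonnegative functions $\chi_0\in C_c^\infty(\mathsf T)$ and $\chi\in C_c^\infty(-2,2)$, with $\chi_0\not\equiv0$ and $\chi>0$ on $[-1,1]$. For small $\eta$ and $u_*\in\mathcal K$, put
$$\gamma=\eta^{1/10},\qquad n=\lceil A\log(1/\eta)\rceil,\qquad G=G_{u_*}=\chi_*(u)\,\chi_0(t),$$
where
$$\chi_*(u)=\frac1\eta\,\chi\Big(\frac{u-u_*}\eta\Big)-\frac1{\sqrt\eta}\,\chi\Big(\frac{u-u_*}{\sqrt\eta}\Big).$$
Then $\int\chi_*=0$ and $\int|\chi_*|\le C$.

Consider either of the two bumps in $G$, of width $\zeta\in\{\eta,\sqrt\eta\}$. On each chord of $U'$ parallel to $e$, its $e$-derivative is $O(\zeta^{-2})$, has integral zero, and is supported in a segment of length $O(\zeta)$. The Hölder assumption therefore gives $|\int\varrho\,\partial_eG|\le C\eta^{\beta-1}$. Since $\|\partial_eG\|_{L^1}\le C/\eta$, (18) yields
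$$\Big|\int\varrho_n\,\partial_eG\Big|\le C\eta^{\beta-1}. \tag{22}$$

Apply (15) with $\omega=1$ and $\Psi(x,t)=\psi(\Phi^tx)$. On $\mathcal R$, the time since the last collision is bounded below. So (18) gives $\nu_n(H_2)\le C\int|G|\le C$.

Let $T^{\rm main}$ be the part of (16) that comes from the main passages. Up to a fixed sign, it equals $\int\chi_*\,\mathfrak c_n\,d\sigma_{n+1}$, where $\mathfrak c_n(u)\asymp1$ is positive. By Lemma 8(b), for small $\eta$ and every $u_*\in\mathcal K$,
$$|T^{\rm main}|\ge c\,\bar\sigma_{n+1}(u_*,\eta)-C\,\bar\sigma_{n+1}(u_*,2\sqrt\eta)\ge c\,\eta^{-c_0\varepsilon}. \tag{23}$$
It remains to find $u_*$ for which the other terms of (15) are bounded.

**Step 2: transverse passages.** Let
$$\mathcal N=\{(q,\theta):\ q\in U',\ |\sin(\theta-\theta_0(q))|\le\gamma\}.$$
Consider any flight, with time variable $t'$. Let $\mathfrak a(t')$ be a coefficient with bounded $C^1$ norm while the flight is in $\mathcal R$. We claim that
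$$\Big|\int\mathfrak a\,G\,dt'\Big|\le C\gamma+C\int|G|\,\mathbf 1_{\mathcal N}\,dt'. \tag{24}$$

Along the flight, $|\dot u|\asymp|\sin(\theta-\theta_0)|$ and $|\ddot u|\le C$. Suppose the flight meets $\operatorname{supp}G$ at a phase point outside $\mathcal N$. Then $|\dot u|\ge c\gamma$ for a time $c\gamma$ before and after. Since $\sqrt\eta\ll\gamma^2$, the flight crosses the whole strip $|u-u_*|\le2\sqrt\eta$ monotonically.

Use $u$ as the variable on this crossing. The function $\mathfrak a\chi_0/|\dot u|$ has $u$-derivative $O(\gamma^{-3})$, and $\int\chi_*=0$. So the crossing contributes $O(\sqrt\eta\,\gamma^{-3})$. There are $O(\gamma^{-1})$ such crossings, and $\sqrt\eta\,\gamma^{-4}=\gamma$. All other times spent in $\operatorname{supp}G$ belong to $\mathcal N$. This proves (24).

The estimate remains valid if the main passages are deleted from both integrals, since $u$ is constant on them. Let $\mathfrak n$ be the suspension of $m^+$ with the main passages deleted. Applying (24) to $H$ and to (16) gives
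$$e^{bn}m(H)+|T_n(G)-T^{\rm main}|\le Ce^{bn}\Big(\gamma+\int_{\mathcal N}|G|\,d\mathfrak n\Big). \tag{25}$$

**Step 3: nearly parallel passages.** We show that some $u_*\in\mathcal K$ satisfies
$$\int_{\mathcal N}|G_{u_*}|\,d\mathfrak n\le C(\gamma^{1/2}+\gamma^{d_0}). \tag{26}$$

Decompose $\mathfrak n$ into the sheets of Lemma 4, summed over $k$ and integrated in $d\hat\varphi$. Over $U'$, a sheet is locally a graph $\theta=\theta_1(q)$, and its measure has density at most $Cz_k^{-2}$ with respect to $dq$. If the sheet meets $\mathcal N$, Lemma 4 applies to lines parallel to $e$. So over each chord of $U'$ parallel to $e$, the sheet consists of boundedly many graphs over intervals.

By the definition of $y$ and $z$,
$$v(\theta_1)\cdot\nabla\theta_1=h,\qquad v^\perp(\theta_1)\cdot\nabla\theta_1=\kappa_1:=Z/Y>0 .$$
The same holds for $\theta_0$, with $\kappa_0=(1+O(\delta))/t$. Both curvatures are at most $C/\Delta(q)$. Thus, at points of $\mathcal N$,
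$$\partial_e(\theta_1-\theta_0)=\pm\kappa_1-\kappa_0+o(1). \tag{27}$$
The sign is $+$ for nearly equal directions and $-$ for nearly opposite ones. The error is uniformly small when $\mathcal R$ and $\gamma$ are small.

For nearly opposite directions, (27) is at most $-c$. For nearly equal directions, trace both trajectories backwards from $q=Q(u,t)$, ignoring the scatterers. They stay $O(\gamma)$-close in position and direction. The main trajectory has a quadratic tangency after time $t$, and meets no scatterer before it. So there are two cases.

1. *The other trajectory hits that scatterer near the tangency.* Then its flight starts within $O(\sqrt\gamma)$ of $u$, has $\cos\varphi_k\le C_3\sqrt\gamma$, and reaches $q$ at time $t+O(\sqrt\gamma)$.
2. *It misses that scatterer.* Then its flight has already lasted at least $t+\tau_*/2$. By (6), $\kappa_1^{-1}\ge\kappa_0^{-1}+\tau_*/4$. Again (27) is at most $-c$.

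For flights starting on $\partial M$, case 1 occurs only on main passages, because $U'\Subset\mathcal R$. For the same reason, the main passages form an open and closed subset of each graph over an interval of a chord. So the graphs on which case 1 occurs have been deleted entirely.

From all other sheets, remove the flights with $\cos\varphi_k\le C_3\sqrt\gamma$. For each $u_*$, these contribute $O(\sqrt\gamma)$ to $\int|G_{u_*}|\,d\mathfrak n$. Indeed, for $k=0$ the relevant values of $\varphi$ have measure $O(\sqrt\gamma)$. For $k\ge1$ we have $z_k^{-2}\le C\gamma(z_k\cos\varphi_k)^{-2}$ on the removed part, and (12) applies. Since $\varphi_k$ is monotone or constant on a sheet, what remains is again a sheet.

On every remaining graph, $\partial_e(\theta_1-\theta_0)\le-c$ at all points of $\mathcal N$, and $\theta_1-\theta_0$ varies by less than $1$. Hence the graph meets $\mathcal N$ over a single interval, of length $O(\gamma)$.

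By Lemma 8(a), choose $\gamma$-separated points $u_1,\dots,u_{N'}\in\mathcal K$ with $N'\ge c\gamma^{-d_0}$. An interval of length $O(\gamma)$ meets only boundedly many of the supports of the $G_{u_i}$. Each $|G_{u_i}|$ has bounded integral along a chord. Integrate over the chords and sum over the sheets, using (12). The remaining part of $\sum_i\int_{\mathcal N}|G_{u_i}|\,d\mathfrak n$ is then at most $C$. So one of the points $u_i$ satisfies (26).

**Step 4: conclusion.** For this choice of $u_*$, (21) and (26) show that the right side of (25) is bounded. Combining (15), (22) and (23), we obtain
$$c\,\eta^{-c_0\varepsilon}\le C\eta^{\beta-1}+C$$
for all small $\eta$. Hence $\beta\le1-c_0\varepsilon$. This proves the claim of Step 1, and Theorem C. ∎
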